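\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ch}{{\rm char}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\N}{{\rm N}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Indices of inseparability for arbitrary abelian
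extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $L/K$ be a finite totally ramified abelian extension of
local fields with finite residue field.  We prove an exact
formula for all the indices of inseparability of $L/K$ in
terms of the norm group $\N_{L/K}(L^{\times})$.  The formula
holds in equal and in mixed characteristic, with no
restriction on the residue characteristic, the Galois group,
or the number or size of the ramification breaks.  It extends
results of Keating on elementary abelian extensions with one
break.
\end{abstract}

\section{Introduction}

Let $K$ be a local field whose residue field $\Kbar$ is
finite of characteristic $p$, and let $e=v_K(p)$.  To a
totally ramified separable extension $L/K$ of degree $n$,
with $v_p(n)=\nu$, Fried \cite{fried} and Heiermann
\cite{heier} attached integers
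$i_0\ge i_1\ge\dots\ge i_{\nu}=0$, the {\em indices of
inseparability}.  These determine the Hasse-Herbrand function
of $L/K$, but they carry more information.  If $L/K$ is
Galois then a ramification quotient of order $p^r$ accounts
for $r-1$ indices which in general cannot be recovered from
the ramification data.

An abelian extension is determined by its norm group
$H=\N_{L/K}(L^{\times})$, and Keating \cite{elem} raised the
problem of extracting the indices of inseparability from $H$.
He treated extensions with a single break $b\ge1$, which are
necessarily elementary abelian.  For $\ch(K)=p$ he gave an
algorithm for the indices, formulas in the cases $b<p$ and
$\nu=2$, and a criterion in terms of $H$ for the inequalities
$i_j\ge bp^{\nu}-kp^j$ to hold for $1\le j<\nu$.  He carried
the last two results over to characteristic 0 when $b<e$.  In
\cite[Th.\,3.1]{refined} he removed the restriction on $b$
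for $\nu=2$ and $p>2$.  The case of several breaks does not
reduce to the case of one break, because the indices of a
tower are not determined by the indices of its steps (see
\cite{towers}).  For any particular $H$ one can find the
indices by first constructing an Eisenstein polynomial for
$L$ with the algorithm of Monge \cite[\S4]{monge}, but this
does not give a formula.

In this paper we solve the problem for all totally ramified
abelian extensions.  Let $W$ be the ring of Witt vectors of
$\Kbar$, let $E$ be the Artin-Hasse exponential, let $t$ be a
uniformizer for $K$, and set $G=U_K^1/(H\cap U_K^1)$.  For
$h\ge1$ there is a unique $x_h\in G\otimes W$ such that the
class of $E(rt^h)$ in $G$ is $\Tr_{W/\Z_p}(rx_h)$ for every
Teichm\"uller representative $r$.  Put $c=\sum x_hT^{-h}$, and
let $\varphi$ act by Frobenius on $W$ and by $T\mapsto T^p$.
There are $a_j\in W[[T]]$ with Teichm\"uller coefficients
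such that
\[
c=a_0\varphi^{\nu}(c)+a_1\varphi^{\nu-1}(c)+\dots
+a_{\nu-1}\varphi(c).
\]
Put $a_{\nu}=1$ and let $v(a_j)$ be the order of vanishing of
$a_j$.  Our main result, Theorem~\ref{main}, says that
\begin{equation} \label{intro}
i_j=n\cdot\min\{p^{j'-\nu}v(a_{j'})+e\cdot\max(0,j'-j):
0\le j'\le\nu\}
\end{equation}
for $0\le j\le\nu$.  If $\ch(K)=p$ the terms with $j'>j$ are
omitted.

As in \cite{elem}, the proof starts from the norms of
Artin-Hasse units and dualizes by means of a residue pairing.
We also use the Artin-Hasse-Shafarevich map, familiar from
explicit reciprocity laws \cite[VI--VII]{FV}, and the
substitution $\pi_L\mapsto\pi_L(1+\epsilon)$, which is used to
study the indices in \cite{towers}.  When there is one break
the norm of an Artin-Hasse unit is essentially linear in the
coefficients of the Eisenstein polynomial.  This fails in
general, and most of our work goes into showing that the
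nonlinear terms do not affect the right side of
(\ref{intro}).

In section \ref{ram} we collect the facts about ramification
that we need.  In section \ref{series} we construct $c$ and
the series $a_j$.  In section \ref{lattice} we introduce a
lattice $\Lambda$, and a sublattice $\Lambda'$ which will
contain all the error terms.  In section \ref{norms} we
compute the norm map modulo $\Lambda'$, and in section
\ref{formula} we deduce (\ref{intro}).  In section
\ref{explicit} we give a recursion for the $a_j$ and some
applications, including the extension of Keating's criterion
to all values of $b$.

\section{Ramification data} \label{ram}

In this section we recall the definition of the indices of
inseparability and compare them with the upper ramification
breaks.

Let $R\subset W$ be the set of Teichm\"uller representatives,
let $\tau$ be the Frobenius automorphism of $W$, and let
$\Tr:W\ra\Z_p$ be the trace.  The ring of integers $\OO_K$ is
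a $W$-algebra, by way of $\Kbar$ if $\ch(K)=p$.  In that case
$e=\infty$, and we use the conventions $\infty\cdot0=0$ and
$T^{\infty}=0$.  We write $x^+=\max(x,0)$ and
$U_K^h=1+t^h\OO_K$.  Unadorned tensor products are over $\Z_p$.

Let $L/K$ be a totally ramified abelian extension of degree
$n=n_0p^{\nu}$, with $p\nmid n_0$ and $\nu\ge1$, and let
$\pi_L$ be a uniformizer for $L$.  Write $t=f(\pi_L)$, where
\[
f(X)=\sum_{k\ge0}r_kX^{k+n},\qquad r_k\in R.
\]
For $0\le j\le\nu$ let $\tilde{\imath}_j$ be the least $k$
such that $r_k\ne0$ and $v_p(k+n)\le j$, or $\infty$ if there
is none.  The indices of inseparability are given by
$i_{\nu}=0$ and
\begin{equation} \label{def}
i_j=\min\{\tilde{\imath}_j,\;i_{j+1}+ne\}\qquad(0\le j<\nu).
\end{equation}
They form a nonincreasing sequence which does not depend on
$t$ or $\pi_L$ \cite[Th.\,7.1]{heier}.  By
\cite[Cor.\,6.11]{heier} the Hasse-Herbrand function of $L/K$
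satisfies
\begin{equation} \label{recover}
n\phi_{L/K}(x)=\min\{i_j+p^jx:0\le j\le\nu\}.
\end{equation}

Let $L_1/K$ be the subextension of degree $p^{\nu}$.  We may
choose $\pi_L$ so that $\pi_L^{n_0}\in L_1$, so the indices
of $L/K$ are $n_0$ times those of $L_1/K$.  The two
extensions have the same group $G=U_K^1/(H\cap U_K^1)$.
Therefore it suffices to prove (\ref{intro}) for $L_1/K$, and
{\em we assume $n=p^{\nu}$ until section \ref{formula}}.

We write $G$ additively and let $G^h$ be the image of $U_K^h$.
Class field theory identifies $G$ with $\Gal(L/K)$ and $G^h$
with the $h$th upper ramification group \cite[XV\,\S2]{cl}.
List the upper breaks with multiplicity as
$u_0\ge u_1\ge\dots\ge u_{\nu-1}\ge1$, so that
$\log_p|G^h|$ is the number of $j$ with $u_j\ge h$.  Set
$u_j=0$ for $j\ge\nu$, and $u_{-1}=\infty$.  Say that
$d\in\{0,\dots,\nu\}$ is a {\em vertex} if $u_d<u_{d-1}$.
Thus $0$ and $\nu$ are vertices.  For $x\ge0$ and $j\ge0$
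define
\[
l(x)=\frac{\phi_{L/K}^{-1}(x)}{n}
=\int_0^x\frac{dy}{|G^{\lceil y\rceil}|},\qquad
m_j=\max_{x\ge0}\,(x-p^jl(x)).
\]
We have $m_j=0$ for $j\ge\nu$.  For $0\le j\le\nu$ the maximum
is attained precisely when $u_j\le x\le u_{j-1}$.  Hence for
$j<\nu$ we have
\begin{equation} \label{mj}
m_j=u_j-p^jl(u_j),\qquad m_j-m_{j+1}=(p-1)p^jl(u_j)>0.
\end{equation}
It follows that
$p^{\nu-j}m_j=(p-1)\sum_{i=j}^{\nu-1}p^{\nu-1-i}u_i$ is an
integer.

\begin{lemma} \label{bounds}
{\rm(a)} $i_j\ge nm_j$ for $0\le j\le\nu$. \\
{\rm(b)} $m_j\le m_{j+1}+e$ and
$m_j\le u_j\le\min\{2m_j,m_j+e\}$ for $j\ge0$. \\
{\rm(c)} $p^jG^h=0$ if $h>u_j$, and $p^{j+1}G^h=0$ if $h>m_j$.
\end{lemma}

\proof By (\ref{recover}) we have $i_j/n\ge x-p^jl(x)$ for
all $x$, which gives (a).  If $d$ is a vertex then
$n\phi_{L/K}(x)=nm_d+p^dx$ on an interval of positive length,
so $i_d=nm_d$.  To prove (b) we may assume $j<\nu$.  Let $d$
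be the least vertex greater than $j$.  Then $u_{d-1}=u_j$, so
(\ref{mj}) gives
\[
0\le u_j-m_j\le m_j-m_{j+1}\le m_{d-1}-m_d
\le(i_{d-1}-i_d)/n\le e,
\]
and (b) follows.  If $h>u_j$ then $|G^h|\le p^j$.  If $h>m_j$
then $h'=\min\{ph,h+e\}$ exceeds $u_j$ by (b), and
$pG^h\subset G^{h'}$.  This proves (c). \qed

\section{The series of a norm group} \label{series}

In this section we encode $H\cap U_K^1$ in a Laurent
polynomial $c$ and find two relations satisfied by $c$.

On series in any set of variables we let $\varphi$ act by
applying $\tau$ to the coefficients and raising each variable
to the $p$th power.  The formulas
\[
\EE(g)=\exp\Bigl(\sum_{i\ge0}p^{-i}\varphi^i(g)\Bigr),\qquad
\LL(g)=(1-p^{-1}\varphi)\log g
\]
define mutually inverse isomorphisms between the additive
group $TW[[T]]$ and the multiplicative group $1+TW[[T]]$
\cite[VI\,\S2]{FV}.  For $r\in R$ we have $\EE(rT^h)=E(rT^h)$,
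where $E(Y)=\exp(\sum_{i\ge0}p^{-i}Y^{p^i})$.  Let
\[
\Theta:TW[[T]]\ra G
\]
be the surjective homomorphism which sends $g$ to the class of
$\EE(g)(t)$.  Since the trace form on $W$ is perfect there is
a unique $x_h\in G^h\otimes W$ such that
$\Theta(aT^h)=\Tr(ax_h)$ for all $a\in W$.  Set
\begin{equation} \label{c}
c=\sum_{h=1}^{u_0}x_hT^{-h}\in G\otimes W((T)),
\end{equation}
where $W((T))=W[[T]][1/T]$.  Then $\Theta(g)$ is the trace of
the constant term of $gc$.

Let $d<d'$ be consecutive vertices, set $u=u_d$, and let
$\overline{x}_u$ be the image of $x_u$ in
$(G^u/G^{u+1})\otimes\Kbar$, a vector space of dimension
$d'-d$.  The map $a\mapsto\Tr(a\overline{x}_u)$ carries
$\Kbar$ onto $G^u/G^{u+1}$, so the coordinates of
$\overline{x}_u$ with respect to a basis of $G^u/G^{u+1}$ are
independent over $\F_p$.  Their Moore determinant is therefore
nonzero \cite[\S1.3]{goss}.  Thus for every $i\in\Z$,
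\begin{equation} \label{moore}
\tau^{i+1}(\overline{x}_u),\dots,\tau^{i+d'-d}(\overline{x}_u)
\ \text{ is a basis for }(G^u/G^{u+1})\otimes\Kbar.
\end{equation}

The first relation describes multiplication by $p$.  Define
$\Psi$ on $G\otimes W((T))$ by
$\Psi(\sum z_hT^h)=\sum\tau^{-1}(z_{ph})T^h$.

\begin{lemma} \label{prel}
There are $\mu_i\in T^eW[[T]]$, almost all zero, such that
\[
pc\equiv\Psi(c)+\sum_{i\ge0}\Psi^i(\mu_ic)
\pmod{G\otimes W[[T]]}.
\]
\end{lemma}

\proof We have $E(Y)^p=E(Y^p)\exp(pY)$.  Since
$\exp(pY)\in1+pY\Z_p[[Y]]$, this series is a product of factors
$E(\alpha Y^k)$ with $\alpha\in p\Z_p$, one for each $k\ge1$.
Taking logarithms and using induction on $k$ we see that
$\alpha=0$ unless $k$ is a power of $p$.  Thus
\[
E(Y)^p=E(Y^p)\prod_{i\ge0}E(\alpha_iY^{p^i}),\qquad
\alpha_i\in p\Z_p.
\]
Choose $g_i\in T^eW[[T]]$ with $g_i(t)=\alpha_i$ in $\OO_K$.
Let $y=rT^h$ with $r\in R$ and $h\ge1$.  Then $E(y)^p$ and
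$E(y^p)\prod E(g_iy^{p^i})$ have the same value at $t$.  For
$g\in W[[T]]$ we have
\[
\LL(E(gy))=gy+\sum_{k\ge1}
\frac{g^{p^k}-\varphi(g)^{p^{k-1}}}{p^k}\,\varphi^k(y),
\]
and the fractions lie in $W[[T]]$.  Hence there are
$\mu_i\in T^eW[[T]]$, independent of $y$, such that $\Theta$
kills $py-\varphi(y)-\sum\mu_i\varphi^i(y)$.  We may discard
the terms with $p^i>u_0$.  The constant terms of $\varphi(g)z$
and $g\Psi(z)$ have the same trace, so the coefficient $z_h$
of $T^{-h}$ in $pc-\Psi(c)-\sum\Psi^i(\mu_ic)$ satisfies
$\Tr(rz_h)=0$ for all $r\in R$.  Therefore $z_h=0$.
\qed \medskip

In order to invert $\varphi$ we allow fractional exponents.
Set
\[
A=\bigcup_{N\ge0}(W/p^{\nu}W)[[T^{1/p^N}]],\qquad
M=G\otimes A[1/T],\qquad M_0=G\otimes A.
\]
Let $\fm$ be the ideal of $A$ generated by the positive powers
of $T$.  Then $A$ is a local ring with maximal ideal $(p,\fm)$
and residue field $\Kbar$.  The map $\varphi$ is bijective on
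$A$, $\fm$, $M$, and $M_0$.  Borrowing the notation of
Dieudonn\'e theory we put
\[
V=\varphi^{-1},\qquad F=p\varphi.
\]
For $a$ in $A[1/T]$ or $W((T))$ let $v(a)$ be the $T$-adic
valuation of the reduction of $a$ modulo $p$.  Say that $a$ is
{\em regular} if $a=0$ or the lowest coefficient of $a$ is a
unit.  A series with coefficients in $R$ is regular.

For a nonzero $z\in G\otimes W$ let $u$ be the largest integer
with $z\in G^u\otimes W$, and define the {\em weight} of the
term $zT^y$ to be $y+l(u)$.  The weight $\wt(z)$ of $z\in M$
is the least weight of its terms.  Elements of $M_0$ have
positive weight.  The quotient
\[
\overline{M}=\{z:\wt(z)\ge0\}/\{z:\wt(z)>0\}
\cong\bigoplus_u\,(G^u/G^{u+1})\otimes\Kbar
\]
is a vector space of dimension $\nu$ over $A/(p,\fm)=\Kbar$.
For $0\le j\le\nu$ set $c_j=V^j(T^{m_j}c)$.

\begin{lemma} \label{weight}
{\rm(a)} Each $c_j$ has weight 0.  In a nontrivial linear
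relation among the images
$\overline{c}_0,\dots,\overline{c}_{\nu}\in\overline{M}$, the
coefficient of $\overline{c}_d$ is nonzero for every vertex
$d$.  In particular,
$\overline{c}_0,\dots,\overline{c}_{\nu-1}$ is a basis for
$\overline{M}$. \\
{\rm(b)} If $\alpha_0,\dots,\alpha_{\nu-1}\in A[1/T]$ are
regular then $\wt(\sum\alpha_jc_j)=\min v(\alpha_j)$.
\end{lemma}

\proof Suppose $x_h\ne0$, and let $u\ge h$ be maximal with
$x_h\in G^u\otimes W$.  The corresponding term of $c_j$ has
weight $p^{-j}(m_j-h+p^jl(u))\ge0$.  Equality holds if and
only if $h=u$ and $u_j\le u\le u_{j-1}$.  Thus if $d<d'$ are
consecutive vertices and $u=u_d$, the $u$-component of
$\sum\alpha_j\overline{c}_j$ is
$\sum_{j=d}^{d'}\alpha_j\tau^{-j}(\overline{x}_u)$.  If this
component vanishes and one of $\alpha_d$, $\alpha_{d'}$ is
zero, then $\alpha_d=\dots=\alpha_{d'}=0$ by (\ref{moore}).
This proves (a).  Statement (b) follows on dividing by
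$T^{\min v(\alpha_j)}$. \qed \medskip

By a {\em relation} for $c$ we mean a list
$a_0,\dots,a_{\nu-1}\in W((T))$ such that
\begin{equation} \label{rel}
c\equiv\sum_{j=0}^{\nu-1}a_j\varphi^{\nu-j}(c)
\pmod{G\otimes W[[T]]}.
\end{equation}
We call it {\em admissible} if
$a_j\in T^{p^{\nu-j}m_j}W[[T]]$ for all $j$.

\begin{prop} \label{exists}
There are $a_j\in W[[T]]$ with coefficients in $R$ for which
the two sides of {\rm(\ref{rel})} are equal.  Every relation
in which the $a_j$ are regular is admissible.  In an
admissible relation we have $v(a_d)=p^{\nu-d}m_d$ for every
vertex $d<\nu$.
\end{prop}

\proof Applying $V^{\nu}$ turns (\ref{rel}) into
$c_{\nu}\equiv\sum_{j<\nu}\alpha_jc_j\pmod{M_0}$, where
$\alpha_j=V^{\nu}(T^{-p^{\nu-j}m_j}a_j)$.  The last two claims
now follow from Lemma~\ref{weight}.  By the same lemma, from
an element of weight $y$ we can subtract a combination of the
$T^yc_j$, $j<\nu$, with coefficients in $R$ so as to increase
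the weight.  Do this repeatedly, starting with $c_{\nu}$.  All
the exponents and weights which occur lie in $p^{-\nu}\Z$, so
the process converges to an equation
$c_{\nu}=\sum\alpha_jc_j$ in which the $\alpha_j$ are power
series in $T^{1/p^{\nu}}$ with coefficients in $R$. \qed

\section{An auxiliary lattice} \label{lattice}

In this section we use (\ref{rel}) and Lemma~\ref{prel} to
control the series obtained from $c$ by keeping only the
exponents in an arithmetic progression.

Fix a relation $(a_j)$ with coefficients in $R$, and set
$b_j=-V^{\nu-j}(a_j)$ for $j<\nu$ and $b_{\nu}=1$.  Then
\begin{equation} \label{brel}
\sum_{j=0}^{\nu}V^j(b_jc)\in M_0.
\end{equation}
The $b_j$ are regular and satisfy $v(b_j)\ge m_j$, with
equality at the vertices.  Also fix
$\sigma_0,\dots,\sigma_{\nu}\in\Z[1/p]$ such that
$\sigma_{\nu}=0$ and
\begin{equation} \label{sigma}
m_j\le\sigma_j\le v(b_j),\qquad
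\sigma_{j+1}\le\sigma_j\le\sigma_{j+1}+e\qquad(0\le j<\nu).
\end{equation}
Put $\sigma_{-1}=\infty$, and say that
$j\in\{0,\dots,\nu-1\}$ is a {\em corner} if
$\sigma_j<\sigma_{j-1}$ and $\sigma_j<\sigma_{j+1}+e$.  Define
$\lambda_j=V^j(T^{\sigma_j}c)$ for $0\le j\le\nu$, and
\[
\Lambda=\sum_{j<\nu}A\lambda_j,\qquad
\Lambda'=\fm\Lambda+
\sum_{\substack{j<\nu\\j\text{ not a corner}}}A\lambda_j.
\]

\begin{lemma} \label{V}
There is $\delta>0$ such that
$T^{-\delta}M_0\subset\fm\Lambda$.  Furthermore,
$\lambda_{\nu}\in\Lambda$ and $V\Lambda\subset\Lambda'$.
\end{lemma}

\proof Set $\Lambda^+=\Lambda+M_0$.  By (\ref{brel}) we have
$\lambda_{\nu}\in\Lambda^+$.  Since
\begin{equation} \label{Vlambda}
V\lambda_j=T^{(\sigma_j-\sigma_{j+1})/p^{j+1}}\lambda_{j+1}
\qquad(0\le j<\nu),
\end{equation}
the module $\Lambda^+$ is stable under $V$ and contains $V^Nc$
for $N\ge\nu$.  Let $S$ be the set of $z\in G\otimes W$ such
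that $T^{-y}z\in\Lambda^+$ for some $y>0$.  This is a finite
$W$-module which is stable under $\tau^{-1}$, and hence under
$\tau$.  Suppose $x_{h'}\in S$ for all $h'>h$.  For large $N$
the element $V^N(T^{h-1}c)$ lies in $\Lambda^+$, as do all its
terms other than $V^N(x_hT^{-1})$.  Hence $x_h\in S$.  By
descending induction $S$ contains every $x_h$, so
$S=G\otimes W$ by (\ref{moore}).

Thus $T^{-2\delta}M_0\subset\Lambda^+$ for some $\delta>0$.
It follows that $\Lambda^+=\Lambda+\fm\Lambda^+$, so
$\Lambda^+=\Lambda$ by Nakayama's lemma.  This proves the
first two claims.  The third follows from (\ref{Vlambda}),
since $\sigma_{\nu-1}>0$. \qed \medskip

Let $s\in\Z$.  An {\em $s$-part} of a series is the sum of
those of its terms whose exponents lie in a given coset of
$p^s\Z$ in $\Z[1/p]$.  Let $C_s$ be the $A$-module generated
by the $s$-parts of $c$.  Thus $c\in C_s$ for all $s$, and
$C_s=Ac$ for $s\le0$.  We will use two elementary facts.
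First, an $s$-part of $\varphi^i(z)$ is the image under
$\varphi^i$ of an $(s-i)$-part of $z$.  Second, if $a\in T^yA$
then every $s$-part of $ac$ lies in $T^yC_s$, since it is a
finite sum of products of $s$-parts of $a$ and $c$.

\begin{lemma} \label{parts}
For $s\ge1$ and $0\le d<\nu$ we have
\[
V^{d+s-1}(T^{u_d}C_s)\subset\fm\Lambda,\qquad
V^{\nu+s-1}(C_s)\subset V^{s-1}\Lambda+\fm\Lambda.
\]
\end{lemma}

\proof Since $\fm\Lambda$ is stable under $V$, in the first
claim we may replace $d$ by the largest vertex $\le d$.  Set
$u=u_d$ and $y_j=V^j(T^uc)$.  For $j<d$ set
$\fq_j=T^uA\cap T^{\sigma_j}\fm$, and define
\[
\Gamma=\sum_{j<d}V^j(\fq_jc)+V^d(T^{-\delta}M_0).
\]
We first show that $y_d\in\Gamma$.  There is $N>d$ such that
$y_j\in V^d(T^{-\delta}M_0)$ for all $j\ge N$.  Let
$\Delta=\sum_{d\le j<N}Ay_j$.  Multiply (\ref{brel}) by
$T^{l(u)}$ and apply $V^i$, with $i\ge0$, to get
\begin{equation} \label{shift}
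\sum_{j=0}^{\nu}V^{i+j}(\alpha_j)\,y_{i+j}\in M_0,\qquad
\alpha_j=T^{p^jl(u)-u}b_j.
\end{equation}
We have $v(b_j)\ge m_j\ge u-p^jl(u)$.  The second inequality
is strict for $j<d$, and both are equalities for $j=d$.  Hence
$\alpha_j\in A$ for all $j$, $\alpha_j\in\fm$ for $j<d$, and
$\alpha_d$ is a unit.  If $i+j<d$ then
$\alpha_jT^u\in\fq_j\subset\fq_{i+j}$, so the $j$th term of
(\ref{shift}) lies in $\Gamma$.  The other terms with $j<d$
lie in $\Gamma+\fm\Delta$.  Therefore
\[
y_{d+i}\in\Gamma+\fm\Delta+\sum_{j>d+i}Ay_j.
\]
By descending induction on $i$ we get
$\Delta\subset\Gamma+\fm\Delta$, so $\Delta\subset\Gamma$ by
Nakayama's lemma.  Applying $\varphi^d$ to $y_d\in\Gamma$ gives
\begin{equation} \label{pivot}
T^uc\in\sum_{j<d}\varphi^{d-j}(\fq_jc)+T^{-\delta}M_0.
\end{equation}

Now take $s$-parts in (\ref{pivot}) and apply $V^{d+s-1}$.
Writing $s_j=s-d+j<s$ and using Lemma~\ref{V} we get
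\begin{equation} \label{recur}
V^{d+s-1}(T^uC_s)\subset
\sum_{j<d}V^{d+s_j-1}(\fq_jC_{s_j})+\fm\Lambda.
\end{equation}
If $s_j\ge1$ then the $j$th term lies in $\fm\Lambda$ by
induction on $s$, because $\fq_j\subset T^uA$.  If $s_j\le0$
then it equals $V^{s-1}V^j(\fq_jc)$, which is contained in
$V^{s-1}(\fm\lambda_j)\subset\fm\Lambda$.  This proves the
first claim.

By (\ref{brel}), formula (\ref{pivot}) also holds with
$d=\nu$, $u=0$, and $\fq_j=T^{\sigma_j}A\subset\fm$.  Hence so
does (\ref{recur}).  The terms with $s_j\ge1$ lie in
$\fm\Lambda$ by induction on $s$, and the others lie in
$V^{s-1}\Lambda$. \qed

\begin{lemma} \label{F}
{\rm(a)} $V^{d+s-1}(pT^{m_d}C_s)\subset\fm\Lambda$ for
$0\le d<\nu$ and $s\ge1$. \\
{\rm(b)} $F\Lambda\subset\Lambda'$ and
$p\Lambda\subset\fm\Lambda$. \\
{\rm(c)} $V^{\nu-1}\Psi(c)\in\Lambda'$.
\end{lemma}

\proof The series $\Psi^i(z)$ is obtained by applying $V^i$ to
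an $i$-part of $z$.  Hence by taking $s$-parts in
Lemma~\ref{prel} we get
\[
pC_s\subset T^eC_s+\sum_{i\ge1}V^i(C_{s+i})+M_0\qquad(s\ge0).
\]
Let $d<\nu$ and $y\ge m_d$.  Then $p^iy\ge u_d$ for $i\ge1$ by
Lemma~\ref{bounds}(b), so
$V^{d+s+i-1}(T^{p^iy}C_{s+i})\subset\fm\Lambda$ by
Lemma~\ref{parts}.  Therefore
\begin{equation} \label{pT}
V^{d+s-1}(pT^yC_s)\subset V^{d+s-1}(T^{y+e}C_s)+\fm\Lambda
\qquad(s\ge0).
\end{equation}
Since $m_d+e\ge u_d$, this and Lemma~\ref{parts} give (a).

For $0\le d\le\nu$ set $z_d=V^{d-1}(T^{\sigma_d+e}c)$.  Then
$z_0\in M_0$ since $\sigma_0+e\ge u_0$.  For $d\ge1$ we have
$z_d\in A\lambda_{d-1}$, and $z_d\in\fm\lambda_{d-1}$ if $d-1$
is a corner.  Thus $z_d\in\Lambda'$ in all cases.  Taking
$s=0$ and $y=\sigma_d$ in (\ref{pT}) gives
$F\lambda_d\in Az_d+\fm\Lambda\subset\Lambda'$ for $d<\nu$.
Since $Vz_d\in\fm\lambda_d$ we also get
$p\lambda_d=VF\lambda_d\in\fm\Lambda$.  This proves (b).
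Finally, Lemma~\ref{prel} shows that
\[
V^{\nu-1}\Psi(c)\in F\lambda_{\nu}+Az_{\nu}
+\sum_{i\ge1}V^{\nu+i-1}(T^eC_i)+M_0,
\]
and the right side is contained in $\Lambda'$ by (b) and
Lemmas \ref{V} and \ref{parts}. \qed

\begin{lemma} \label{basis}
The $\lambda_j$ for which $j$ is a corner form a $\Kbar$-basis
for $\Lambda/\Lambda'$.
\end{lemma}

\proof By Lemma~\ref{F}(b) there is $\delta'>0$ with
$p\Lambda\subset T^{\delta'}\Lambda$, and $\Lambda/\fm\Lambda$
is a vector space over $\Kbar$.  It suffices to show that
$\lambda_0,\dots,\lambda_{\nu-1}$ are independent in this
space.  Suppose $z=\sum\rho_j\lambda_j$ lies in $\fm\Lambda$,
where $\rho_j\in R$ and $\rho_{j_0}\ne0$.  Write
$z=\sum g_j\lambda_j$ with $g_j\in T^yA$ and $y>0$.  Replacing
the coefficients of the $g_j$ by their Teichm\"uller
representatives changes the sum by an element of
$pT^y\Lambda\subset T^{y+\delta'}\Lambda$.  Thus we can
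rewrite the sum so that all coefficients in degrees less than
$y+\delta'$ lie in $R$, and then repeat the process on the
terms of higher degree.  For arbitrarily large $y$ we obtain
$g_j\in\fm$ with coefficients in $R$ such that
$\sum(\rho_j-g_j)\lambda_j\in T^y\Lambda$.  This element has
weight at least $y$.  But the $\rho_j-g_j$ are regular, and
$\lambda_j$ is a power of $T$ times $c_j$, so by
Lemma~\ref{weight}(b) the weight is at most
$\wt(\lambda_{j_0})$.  This is a contradiction. \qed \medskip

For $d\ge0$ define ideals of $A$ by
\[
\fb_d=\sum_{i\ge0}p^iT^{m_{d+i}}A,\qquad
\fa_d=p\fb_d+\sum_{i\ge0}p^iT^{u_{d+i}}A.
\]
They increase with $d$, and are equal to $A$ for $d\ge\nu$.
Using Lemma~\ref{bounds}(b) we see that
\begin{equation} \label{ideals}
p\fa_{d+1}\subset\fa_d,\quad p\fb_{d+1}\subset\fb_d,\quad
p\fb_d+\fb_d^2\subset\fa_d\subset\fb_d,\quad
p^{(\nu-d)^+}\in\fa_d.
\end{equation}

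\begin{prop} \label{small}
We have $\fa_0x_hT^{-h}\subset M_0$ for all $h$.  If $d\ge0$,
$s\ge1$, and $(d,s)\ne(\nu,1)$ then
$V^{d+s-1}(\fa_dC_s)\subset\Lambda'$.
\end{prop}

\proof The first claim follows from Lemma~\ref{bounds}(c).
For $d\ge\nu$ the second follows from Lemmas \ref{V} and
\ref{parts}.  For $d<\nu$ the ideal $\fa_d$ is generated by
$T^{u_d}$, $pT^{m_d}$, and $p\fa_{d+1}$.  The first two
generators are covered by Lemmas \ref{parts} and \ref{F}(a).
Since $V^{d+s-1}(p\fa_{d+1}C_s)=FV^{d+s}(\fa_{d+1}C_s)$, it
suffices by Lemma~\ref{F}(b) to know that
$V^{d+s}(\fa_{d+1}C_s)\subset\Lambda$.  This holds by
Lemma~\ref{parts} if $d+1=\nu$, and by descending induction on
$d$ otherwise. \qed

\section{Norm computations} \label{norms}

So far the series $f$ has entered only through the numerical
bounds of section \ref{ram}.  In this section we use the fact
that norms from $L$ are trivial in $G$ to obtain a congruence
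like (\ref{brel}) whose coefficients come from $f$.

Let $B=\bigcup_N(W/p^{\nu}W)[[X^{1/p^N}]]$.  The rings $A$ and
$B$ are flat over $\Z/p^{\nu}\Z$ and have perfect reductions
modulo $p$.  Hence they are the rings of Witt vectors of
length $\nu$ over these reductions, and the powers of $T$ and
$X$ are Teichm\"uller lifts.  The substitution $T\mapsto f(X)$
from $A/pA$ to $B/pB$ therefore lifts to a $W$-algebra
embedding $A\subset B$ which commutes with $\varphi$.  In $B$
each $T^y$ is a unit times $X^{ny}$, and
\[
\zeta=f(X)/T\in1+pB.
\]
Since $B/pB$ is torsion-free over the valuation ring $A/pA$,
the local criterion for flatness shows that $B$ is flat over
$A$.  We work with the $B$-spans of our modules inside
$G\otimes B[1/X]$.  Since $B/(p,\fm)B=\Kbar$, flatness gives
\begin{equation} \label{flat}
B\Lambda/B\Lambda'\cong B\otimes_A(\Lambda/\Lambda')
\cong\Lambda/\Lambda'.
\end{equation}
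We continue to write $\fa_d$, $\fb_d$ for $\fa_dB$, $\fb_dB$.
These ideals contain a power of $X$, so they are $X$-adically
closed.

For a power series $g$ in $\epsilon$ let $\langle g\rangle_j$
be the coefficient of $\epsilon^{p^j}$.  For a unit $Y$ of
$W((X))[[\epsilon]]$ and $h\ge1$ set
\[
Q_h(Y)=\begin{cases}
h^{-1}Y^{-h}&\text{if }p\nmid h,\\
h^{-1}(Y^{-h}-\varphi(Y)^{-h/p})&\text{if }p\mid h.
\end{cases}
\]
Since $Y^p\equiv\varphi(Y)\pmod p$, the coefficients of
$Q_h(Y)$ lie in $W$.  Put $Z=f(X(1+\epsilon))$ and
\[
\gamma_j(h)=-T^h\langle Q_h(Z)\rangle_j\in B.
\]

\begin{lemma} \label{norm}
For all sufficiently large $N$ we have
\[
\sum_{j=0}^NV^j\Bigl(\sum_h\gamma_j(h)x_hT^{-h}\Bigr)
\in B\Lambda'.
\]
\end{lemma}

\proof For a finitely supported sequence $\xi=(\xi_h)_{h\ge1}$
in $W[1/p]$ set
\[
\beta_{\xi}(T)=\sum_{h\ge1}
\Bigl(\frac{\xi_h}{h}-\frac{\tau^{-1}(\xi_{ph})}{ph}\Bigr)T^{-h}.
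\]
Every polynomial $\sum_{h\ge1}\beta_hT^{-h}$ over $W[1/p]$ has
this form, with $\xi_h=h\sum_{i\ge0}\tau^{-i}(\beta_{hp^i})$.
If $g=\EE(aT^h)$ with $a\in W$ then
$dg/g=h\sum_i\tau^i(a)T^{hp^i}dT/T$, so
\begin{equation} \label{res}
\Tr\,\Res(\beta_{\xi}\,dg/g)=\Tr(a\xi_h).
\end{equation}
Let $\chi:G\ra\Z/p^{\nu}\Z$ be a homomorphism, and let
$\xi_h\in W$ lift $(\chi\otimes1)(x_h)$, with $\xi_h=0$ for
$h>u_0$.  By (\ref{res}), for every $g\in1+TW[[T]]$ the number
$\Tr\,\Res(\beta_{\xi}\,dg/g)$ lies in $\Z_p$ and reduces to
$\chi(g(t))$.

In this paragraph we view $W[[X]]$ as a $W[[T]]$-algebra by
$T\mapsto f(X)$.  It is free with basis $1,X,\dots,X^{n-1}$,
and this basis specializes to an $\OO_K$-basis for $\OO_L$.
Hence for $g\in1+XW[[X]]$ the norm $\N g$ lies in $1+TW[[T]]$
and satisfies $(\N g)(t)=\N_{L/K}(g(\pi_L))\in H$.  Since
residues are compatible with traces of differentials we get
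\[
\Tr\,\Res\bigl(\beta_{\xi}(f)\,dg/g\bigr)
=\Tr\,\Res\bigl(\beta_{\xi}\,d\N g/\N g\bigr)\in p^{\nu}\Z_p.
\]
Write the polar part of $\beta_{\xi}(f(X))$ as
$\beta_{\xi'}(X)$.  Then $\xi'_h=0$ for $h>nu_0$.  By taking
$g=\EE(aX^h)$ and using (\ref{res}) we find that
$\xi'_h\in p^{\nu}W$ for all $h$.

Set $S_N(g)=\sum_{j=0}^NV^j\langle g\rangle_j$.  Then
$S_N(g-\varphi(g))=V^N\langle g\rangle_N$.  We also have
\[
\sum_h\xi_hQ_h(Z)=\beta_{\xi}(Z)+(1-\varphi)
\sum_h\frac{\tau^{-1}(\xi_{ph})}{ph}Z^{-h},
\]
and the same identity holds with $\xi'$ and $X(1+\epsilon)$ in
place of $\xi$ and $Z$.  No negative powers of $X$ occur in
$\beta_{\xi}(Z)-\beta_{\xi'}(X(1+\epsilon))$.  Therefore
\[
S_N\Bigl(\sum_h\xi_hQ_h(Z)\Bigr)\quad\text{and}\quad
S_N\Bigl(\sum_h\xi'_hQ_h(X(1+\epsilon))\Bigr)
\]
agree in degrees less than $-nu_0/p^N$.  The second series is
divisible by $p^{\nu}$.  Since $\chi$ was arbitrary, the sum
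in the statement of the lemma lies in $T^{-u_0/p^N}BM_0$.  Now
apply Lemma~\ref{V}. \qed \medskip

To estimate $\gamma_j(h)$ we write
\[
w=\LL\bigl(f/(r_0X^n)\bigr)=\sum_{k\ge1}w_kX^k.
\]
If $w_k\ne0$ then $k$ is a sum of positive integers $k'$ with
$r_{k'}\ne0$, and one of these satisfies $v_p(k')\le v_p(k)$.
For $j<\nu$ it follows that
\begin{equation} \label{wk}
\begin{array}{l}
k\ge\tilde{\imath}_j\ \text{ if }w_k\ne0\text{ and }v_p(k)\le j,\\[.1cm]
w_k=r_k/r_0\in W^{\times}\ \text{ if }k=\tilde{\imath}_j<\infty.
\end{array}
\end{equation}
Indeed, in the second case the sum can have only one term.
Hence by Lemma~\ref{bounds}, whenever $w_k\ne0$ and $d\ge0$ we
have
\begin{equation} \label{Xk}
p^{(v_p(k)-d)^+}X^k\in\fb_d,\qquad
p^{(v_p(k)-d)^+}X^{2k}\in\fa_d.
\end{equation}
Set $w^{(j)}=\sum_k\binom{k}{p^j}w_kX^k$.

\begin{lemma} \label{gamma}
{\rm(a)} $\gamma_j(h)\equiv w^{(j)}\pmod{\fa_j}$. \\
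{\rm(b)} Modulo $(p,\fm)B$ we have $\gamma_{\nu}(h)\equiv1$ if
$p\nmid h$, and $\gamma_{\nu}(h)\equiv0$ if $p\mid h$. \\
{\rm(c)} If $1\le s\le j$ and $h\equiv h'\pmod{p^s}$ then
$\gamma_j(h)\equiv\gamma_j(h')\pmod{\fa_{j-s}}$.
\end{lemma}

\proof Let $I$ be the ideal of $B[[\epsilon]]$ consisting of
the series $\sum_{k\ge1}g_k\epsilon^k$ such that $g_k\in\fb_d$
whenever $k<p^{d+1}$.  Let $g$ be a product of $q\ge2$
elements of $I$, and suppose $q\ge p^i$.  If $i>j$ then
$\langle g\rangle_j=0$.  If $i\le j$ and $p^j$ is written as a
sum of $q$ positive integers then at least two of them are
less than $p^{j-i+1}$, because $p(q-1)\ge p^i$.  Hence
\begin{equation} \label{product}
\langle g\rangle_j\in\fb_{j-i}^2\subset\fa_{j-i}.
\end{equation}

Define $\eta=Z/f-1$ and $\theta=\LL(1+\eta)$.  We claim that
\begin{equation} \label{linear}
\eta,\theta\in I,\qquad
\langle\eta\rangle_j\equiv\langle\theta\rangle_j\equiv w^{(j)}
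\pmod{\fa_j}.
\end{equation}
Recall that $\binom{k}{k'}$ is divisible by $p^{(v_p(k)-d)^+}$
for $1\le k'<p^{d+1}$.  Write
$\EE(w_kX^k)=\sum_ie_{k,i}X^{ki}$, so that $e_{k,1}=w_k$.  Then
$1+\eta=(1+\epsilon)^n\prod_k(1+\eta_k)$, where
\[
\eta_k=\EE(w_kX^k)^{-1}\sum_{i\ge1}e_{k,i}X^{ki}
\bigl((1+\epsilon)^{ki}-1\bigr).
\]
By (\ref{Xk}) we have $\eta_k\in I$ and
$\langle\eta_k\rangle_j\equiv\binom{k}{p^j}w_kX^k\pmod{\fa_j}$.
By (\ref{ideals}) we have $(1+\epsilon)^n-1\in I$ and
$\binom{n}{p^j}\in\fa_j$.  The claim for $\eta$ now follows
from (\ref{product}) with $i=0$.  Next, a direct computation
gives
\begin{align*}
\theta&=n\LL(1+\epsilon)+\sum_kw_kX^k\bigl((1+\epsilon)^k-1\bigr)\\
&\qquad+\sum_k\sum_{i\ge1}\varphi^i(w_kX^k)\,
\frac{(1+\epsilon)^{kp^i}-(1+\epsilon^p)^{kp^{i-1}}}{p^i}.
\end{align*}
The first term is zero in $B[[\epsilon]]$.  The last fraction
lies in $k\Z_p[\epsilon]$, so by (\ref{Xk}) the double sum has
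coefficients in $\fa_0$.  This proves (\ref{linear}).

We have $\gamma_j(h)=\zeta^{-h}\langle P_h\rangle_j$, where
$P_h=-f^hQ_h(Z)$.  For $p\mid h$ set
\[
\kappa_h(Y)=\frac{\exp(hY)-1}{h}
=\sum_{k\ge1}\frac{h^{k-1}}{k!}Y^k\in\Z_p[[Y]].
\]
Since $\varphi(Z)=Z^p\exp(-p(w+\theta))$ we get
\begin{equation} \label{Ph}
P_h=\begin{cases}
-h^{-1}(1+\eta)^{-h}&\text{if }p\nmid h,\\
(1+\eta)^{-h}\bigl(\kappa_h(w)+\exp(hw)\kappa_h(\theta)\bigr)
&\text{if }p\mid h.
\end{cases}
\end{equation}
Expand $P_h$ as a power series in $\eta$ and $\theta$ with
coefficients in $W[[X]]$.  The constant term does not
contribute to $\langle P_h\rangle_j$.  The linear part is
$\eta$ if $p\nmid h$, and $\eta+\exp(hw)(\theta-\eta)$ if
$p\mid h$.  Hence by (\ref{product}) and (\ref{linear}),
$\langle P_h\rangle_j$ lies in $\fb_j$ and is congruent to
$w^{(j)}$ modulo $\fa_j$.  Since $\zeta\equiv1\pmod p$ this
proves (a).  Modulo $(p,X)$ we have $\eta\equiv\epsilon^n$ and
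$w\equiv\theta\equiv0$, so (b) follows from (\ref{Ph}).

To prove (c) we examine the effect of replacing $h$ by $h'$.
The factor $\zeta^{-h}$ changes by a multiple of $p^{s+1}$,
and $p^{s+1}\fb_j\subset\fa_{j-s}$.  If $p\mid h$ then
$\exp(hw)$ changes by a multiple of $p^s$, so the contribution
of the linear part changes by a multiple of
$p^s\langle\theta-\eta\rangle_j$, which lies in
$p^s\fa_j\subset\fa_{j-s}$.

It remains to consider a monomial in $\eta,\theta$ of degree
$q\ge2$.  Let $p^i\le q<p^{i+1}$; we may assume $i\le j$.  We
claim that the coefficient of this monomial changes by a
multiple of $p^{(s-i)^+}$.  It suffices to check this for each
of its factors.  We have dealt with $\exp(hw)$, and the case
of $h^{-1}$ with $p\nmid h$ is clear.  For $\binom{-h}{k}$ with
$k\le q$ the claim follows from Vandermonde's identity.  For
$p\mid h$ and $k\ge2$ the change in $h^{k-1}/k!$ has valuation
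at least $s+k-2-v_p(k!)$.  This is at least $s$ if $p>2$.  If
$p=2$ it is at least $s-1$, and then $i\ge1$.  This takes care
of the coefficients of $\kappa_h$, and hence of $\kappa_h(w)$.
By (\ref{product}) the contribution of the monomial therefore
changes by an element of
$p^{(s-i)^+}\fa_{j-i}\subset\fa_{j-s}$. \qed \medskip

For $0\le j<\nu$ set
\[
\widehat{b}_j=\sum_{v_p(k)=j}\binom{k}{p^j}w_kX^k.
\]
The binomial coefficients in this sum are prime to $p$.

\begin{prop} \label{second}
Suppose that $\sigma_j\le i_j/n$ for all $j$, in addition to
{\rm(\ref{sigma})}.  Then
\[
\lambda_{\nu}+\sum_{j<\nu}V^j(\widehat{b}_jc)\in B\Lambda'.
\]
\end{prop}

\proof Let $\gamma_j^*(h)$ equal $w^{(j)}$ if $j<\nu$, equal 1
if $j=\nu$ and $p\nmid h$, and equal 0 otherwise.  We first
show that $\gamma_j$ can be replaced by $\gamma_j^*$ in
Lemma~\ref{norm}.  Fix $j$ and set $g=\gamma_j-\gamma_j^*$.
Put $g_0=0$, and for $1\le s\le j$ let $g_s$ be the function
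of period $p^s$ which agrees with $g$ on $\{1,\dots,p^s\}$.
Then
\[
g=(g-g_j)+\sum_{s=1}^j(g_s-g_{s-1}).
\]
By Lemma~\ref{gamma}(a),(c), the function $g-g_j$ takes values
in $\fa_0$, and $g_s-g_{s-1}$ takes values in $\fa_{j-s+1}$.
Since the latter function has period $p^s$ we get
\[
V^j\Bigl(\sum_hg(h)x_hT^{-h}\Bigr)\in
BM_0+\sum_{s=1}^jV^j(\fa_{j-s+1}C_s).
\]
By Proposition~\ref{small} all these terms lie in $B\Lambda'$,
except perhaps the one with $j=\nu$ and $s=1$.  In that case
$g_1$ takes values in $(p,\fm)B$ by Lemma~\ref{gamma}(b).
Since $V^{\nu}(C_1)\subset\Lambda$, its contribution lies in
$(p,\fm)B\Lambda\subset B\Lambda'$.

The contribution of $\gamma_{\nu}^*$ is
$\lambda_{\nu}-V^{\nu-1}\Psi(c)$.  Hence by Lemmas \ref{norm}
and \ref{F}(c),
\[
\lambda_{\nu}+\sum_{j<\nu}\sum_k\binom{k}{p^j}V^j(w_kX^kc)
\in B\Lambda'.
\]
The terms with $k\ge nu_0$ have their sum in $BM_0$.  Consider
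one of the remaining terms, and set $d=v_p(k)$ and
$z=V^d(w_kX^kc)$.  Then $z\in B\Lambda$, by (\ref{wk}) if
$d<\nu$ and by Lemma~\ref{V} if $d\ge\nu$.  If $d<j$ our term
is a multiple of $V^{j-d}z$.  If $d>j$ then $p^{d-j}$ divides
$\binom{k}{p^j}$, so it is a multiple of $F^{d-j}z$.  In both
cases it lies in $B\Lambda'$.  This leaves the terms with
$d=j$. \qed

\section{The formula for the indices} \label{formula}

We now compare Proposition~\ref{second} with (\ref{brel}).  In
the statement of the theorem we allow $L/K$ to have a tame
part again; the series $c$ and the numbers $m_j$ are those of
its maximal $p$-subextension.

\begin{theorem} \label{main}
Let $K$ be a local field with finite residue field of
characteristic $p$, and let $L/K$ be a totally ramified
abelian extension of degree $n$, with $\nu=v_p(n)\ge1$.  Let
$c$ be the series {\rm(\ref{c})} attached to
$\N_{L/K}(L^{\times})$ and any uniformizer for $K$.  Let
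$a_0,\dots,a_{\nu-1}$ be any admissible relation for $c$, and
set $a_{\nu}=1$.  Then for $0\le j\le\nu$ we have
\begin{equation} \label{mainformula}
i_j=n\cdot\min\{p^{j'-\nu}v(a_{j'})+e(j'-j)^+:0\le j'\le\nu\}.
\end{equation}
\end{theorem}

\proof By section \ref{ram} we may assume $n=p^{\nu}$.  Let
$b_j$ be as in section \ref{lattice}, formed from some
relation with coefficients in $R$.  For the given relation let
$a_j'$ be the series with coefficients in $R$ which is
congruent to $a_j$ modulo $p$.  Set $b_j'=-V^{\nu-j}(a_j')$ for
$j<\nu$, and $b_{\nu}'=1$.  Consider the three sequences
\begin{equation} \label{three}
\min_{j'}\{v(b_{j'})+e(j'-j)^+\},\qquad
\min_{j'}\{v(b'_{j'})+e(j'-j)^+\},\qquad i_j/n.
\end{equation}
We must show that the second is equal to the third.  Each of
them is finite and nonincreasing, decreases by at most $e$ at
each step, and vanishes at $\nu$.  By Lemma~\ref{bounds} each
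is bounded below by $m_j$.  Hence their termwise minimum
$(\sigma_j)$ satisfies (\ref{sigma}) and the hypothesis of
Proposition~\ref{second}.  We use this sequence to define
$\Lambda$ and $\Lambda'$.

Since $a_j-a_j'\in pT^{p^{\nu-j}m_j}W[[T]]$, it follows from
(\ref{rel}) and Lemma~\ref{F}(a) with $s=1$ that
$\lambda_{\nu}+\sum_{j<\nu}V^j(b_j'c)\in\Lambda'$.  Together
with (\ref{brel}) and Proposition~\ref{second} this gives
\[
\sum_{j<\nu}V^j(b_jc)\equiv\sum_{j<\nu}V^j(b_j'c)\equiv
\sum_{j<\nu}V^j(\widehat{b}_jc)\pmod{B\Lambda'}.
\]
The elements $b_j$, $b_j'$, $\widehat{b}_j$ all lie in
$T^{\sigma_j}B$.  Let $j$ be a corner.  By Lemma~\ref{basis}
and (\ref{flat}), the elements
\begin{equation} \label{residues}
T^{-\sigma_j}b_j,\qquad T^{-\sigma_j}b_j',\qquad
T^{-\sigma_j}\widehat{b}_j
\end{equation}
have the same image in $\Kbar$.

We claim that this image is nonzero.  At least one of the
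sequences (\ref{three}) takes the value $\sigma_j$ at $j$.
Suppose it is the first.  The minimum which defines it cannot
be attained at $j'<j$, since $\sigma_j<\sigma_{j-1}$, or at
$j'>j$, since $\sigma_j<\sigma_{j+1}+e$.  Hence
$v(b_j)=\sigma_j$.  The same reasoning applies to the second
sequence.  If $i_j=n\sigma_j$ then $i_j<i_{j+1}+ne$, so
$i_j=\tilde{\imath}_j$ by (\ref{def}).  If $j>0$ we also have
$\tilde{\imath}_j<i_{j-1}\le\tilde{\imath}_{j-1}$.  Thus
$v_p(\tilde{\imath}_j)=j$, and by (\ref{wk}) the series
$\widehat{b}_j$ is a unit times $X^{n\sigma_j}$.  This proves
the claim.

It follows that all three elements (\ref{residues}) are units.
Therefore $v(b_j)=v(b_j')=\sigma_j$, and
$\tilde{\imath}_j\le n\sigma_j$ by (\ref{wk}).  So the
sequences (\ref{three}) all agree with $\sigma$ at the
corners, as well as at $\nu$.

Now suppose $j<\nu$ is not a corner.  If
$\sigma_j=\sigma_{j-1}$ then the least $j_0$ with
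$\sigma_{j_0}=\sigma_j$ is a corner.  Otherwise
$\sigma_j=\sigma_{j+1}+e$, and the largest $j_0$ with
$\sigma_j=\sigma_{j_0}+e(j_0-j)$ is a corner or is equal to
$\nu$.  In either case each of the sequences (\ref{three}) has
value at most $\sigma_{j_0}+e(j_0-j)^+=\sigma_j$ at $j$.
Hence the three sequences are equal. \qed \medskip

The formula involves only $H\cap\OO_K^{\times}$.  It therefore
also computes the indices of an arbitrary finite abelian
extension $L/K$ over its maximal unramified subextension, with
$n$ taken to be the ramification index.  Indeed, $L$ and the
class field of $\langle t\rangle\cdot(H\cap\OO_K^{\times})$
become equal after an unramified base change, and such a base
change does not alter $f$.

\section{Some explicit formulas} \label{explicit}

In this section we make Theorem~\ref{main} more explicit.  For
simplicity we take $n=p^{\nu}$.  We first show that an
admissible relation can be written down in $\nu$ steps.

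Choose subgroups $0=J_0\subset J_1\subset\dots\subset J_{\nu}=G$
with $|J_j|=p^j$ which include all the $G^h$.  Set
$c^{(\nu)}=c$.  Given $c^{(j+1)}\in J_{j+1}\otimes W((T))$,
let $z_j$ be a regular lift to $W((T))$ of its image in
$(J_{j+1}/J_j)\otimes W((T))\cong\Kbar((T))$, and set
\[
c^{(j)}=c^{(j+1)}-z_j^{1-p}\varphi(c^{(j+1)})
\in J_j\otimes W((T)).
\]

\begin{prop} \label{recursion}
We have $v(z_j)=-nl(u_j)$; in particular, $z_j\ne0$.  Formula
{\rm(\ref{mainformula})} holds for the series
$a_j\in\Kbar((T))$ defined by
\[
(Y-z_0^{1-p}Y^p)\circ\dots\circ(Y-z_{\nu-1}^{1-p}Y^p)\equiv
Y-\sum_{j<\nu}a_jY^{p^{\nu-j}}\pmod p.
\]
\end{prop}

\proof The extension corresponding to $G/J_1$ has breaks
$u_1,\dots,u_{\nu-1}$, and its inverse Hasse-Herbrand function
agrees with $nl(x)$ for $x\le u_0$.  So by induction on $\nu$
we may assume the first claim for $j\ge1$.  By (\ref{mj}) the
regular series $y_j=z_j^{1-p}$ then has valuation
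$(p-1)nl(u_j)=p^{\nu-j}(m_j-m_{j+1})$, which is nonincreasing
in $j$.  The coefficient of $\varphi^i$ in
$(1-y_1\varphi)\cdots(1-y_{\nu-1}\varphi)$ is a signed sum of
products $y_{j_1}\varphi(y_{j_2})\cdots\varphi^{i-1}(y_{j_i})$
with $j_1<\dots<j_i<\nu$.  Hence it is divisible by
$T^{p^im_{\nu-i}}$.  It follows that
$V^{\nu}(c^{(1)})\in c_{\nu}+\sum_{0<j<\nu}Ac_j$, so this
element has weight 0 by Lemma~\ref{weight}(a).  Since
$J_1\subset G^{u_0}$ its weight is also $v(z_0)/n+l(u_0)$.
This proves the first claim for $j=0$.  The same divisibility
now holds for $(1-y_0\varphi)\cdots(1-y_{\nu-1}\varphi)$.
This operator kills $c$, so it gives an admissible relation.
\qed \medskip

Suppose $G$ is elementary abelian.  For a homomorphism
$\chi:G\ra\F_p$ set $c_{\chi}=(\chi\otimes1)(c)\in\Kbar((T))$.
The $c_{\chi}$ form an $\F_p$-vector space of dimension $\nu$,
so they are the roots of an additive polynomial of degree
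$p^{\nu}$.  Regular lifts of its coefficients give an
admissible relation.  Hence we have:

\begin{cor} \label{elem}
Let $L/K$ be a totally ramified $(\Z/p\Z)^{\nu}$-extension,
with any number of breaks.  Then {\rm(\ref{mainformula})}
holds for the $a_j$ defined by
\[
Y\prod_{\chi\ne0}(1-Y/c_{\chi})=Y-\sum_{j<\nu}a_jY^{p^{\nu-j}}.
\]
\end{cor}

If $K=\Kbar((T))$, $t=T$, and $\chi$ is the Artin-Schreier
character of $\beta=\beta_0+\sum_{p\nmid h}\beta_hT^{-h}$,
then Schmid's formula \cite[XIV\,\S5]{cl} gives
$c_{\chi}=-T\,d\beta/dT$.  So Corollary~\ref{elem} also
expresses the indices in terms of Artin-Schreier equations
for $L$.

The next result is due to Keating when $b<e$
\cite[Cor.\,5.9, Cor.\,6.1]{elem}, and when $\nu=2$ and $p>2$
\cite[Th.\,3.1]{refined}.  We write $\Z_{p^r}$ for the ring of
Witt vectors of $\F_{p^r}$.

\begin{cor}
Let $L/K$ be a totally ramified $(\Z/p\Z)^{\nu}$-extension
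with $\nu\ge2$ and a single break $b$, and let $k$ be an
integer with $b/p\le k<b$.  Then the following are equivalent:
\begin{enumerate}
\item $i_j\ge bp^{\nu}-kp^j$ for $1\le j\le\nu-1$.
\item $k\ge p(b-e)$, $\F_{p^{\nu}}\subset\Kbar$, and
$\{\alpha\in t^{k+1}\OO_K:E(\alpha)\in H\}$ is a
$\Z_{p^{\nu}}$-module.
\end{enumerate}
\end{cor}

\proof Let $a_j$ be as in Corollary~\ref{elem}.  We have
$v(a_0)=bp^{\nu}-b\ge bp^{\nu}-kp$.  Since
$b(1-1/p)=m_{\nu-1}\le e$ we have $b\le2e$.  Hence the terms
of (\ref{mainformula}) with $j'>j$ are at least $bp^{\nu}$
after multiplication by $n$, except possibly when $j=\nu-1$.
Therefore condition 1 holds if and only if $k\ge p(b-e)$ and
\begin{equation} \label{cond}
v(a_j)\ge bp^{\nu-j}-k\qquad(1\le j<\nu).
\end{equation}
By (\ref{moore}) the elements $\varphi^i(T^bc)$,
$1\le i\le\nu$, form a basis for $G\otimes\Kbar[[T]]$.  Thus
(\ref{cond}) says that $c$ is congruent to a multiple of
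$\varphi^{\nu}(c)$ modulo $T^{-k}$.  Fix $\chi_1\ne0$.  The
last condition means that each $\rho=c_{\chi}/c_{\chi_1}$
satisfies $\rho^{p^{\nu}}\equiv\rho\pmod{T^{b-k}}$, that is,
$\rho$ is congruent to an element of $\F_{p^{\nu}}$.  These
$p^{\nu}$ ratios have distinct constant terms.  So
(\ref{cond}) holds if and only if $\F_{p^{\nu}}\subset\Kbar$
and the classes of the $c_{\chi}$ modulo $T^{-k}\Kbar[[T]]$
form a vector space over $\F_{p^{\nu}}$.

By duality, these classes form such a space if and only if
$\ker\Theta\cap T^{k+1}W[[T]]$ is a $\Z_{p^{\nu}}$-module.
For $g\in T^{k+1}W[[T]]$ we have
$\EE(g)\equiv E(g)\pmod{T^{p(k+1)}}$, and $p(k+1)>b$.  Hence
this intersection is the inverse image of the set in condition
2 under the $W$-linear surjection $g\mapsto g(t)$. \qed

\begin{cor}
Let $L/K$ be a totally ramified abelian $p$-extension.
Suppose $\F_{p^r}\subset\Kbar$ and $\ker\Theta$ is a
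$\Z_{p^r}$-module.  Then $r\mid\nu$, and whenever $r\mid d$
and $0\le d<j<d+r\le\nu$ we have
\[
i_j=\min\{i_d,\;i_{d+r}+ne(d+r-j)\}.
\]
\end{cor}

\proof The map $\Theta$ makes $G$ a $\Z_{p^r}$-module, so
$r\mid\nu$.  We have $G\otimes W=\bigoplus_{i\in\Z/r\Z}D_i$,
where $\alpha\otimes1$ acts on $D_i$ as
$1\otimes\tau^i(\alpha)$ for $\alpha\in\Z_{p^r}$.  Since
$\Theta$ is $\Z_{p^r}$-linear we have $x_h\in D_0$, so the
coefficients of $\varphi^i(c)$ lie in $D_i$.  By projecting an
admissible relation onto $D_0$ we get one in which $a_{j'}=0$
for $r\nmid j'$.  Now (\ref{mainformula}) shows that $i_j$ is
at least the stated minimum.  The reverse inequality follows
from (\ref{def}). \qed \medskip

We finish with an example in which $G$ is not elementary
abelian.  Let $\ch(K)=p$, assume $\F_{p^2}\subset\Kbar$, and
choose $\alpha\in\F_{p^2}\smallsetminus\F_p$ and
$\xi\in\Kbar^{\times}$.  In characteristic $p$ the $x_h$ with
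$p\nmid h$ may be prescribed freely, and $x_{ph}=p\tau(x_h)$.
Set $b=p^2-p+1$ and $b'=pb-p+1$.  There is an extension with
$G=\Z/p^2\Z\times\Z/p\Z$ and
\[
c=(T^{-1}+pT^{-p}+p\xi T^{-b},\;\alpha\xi T^{-b}).
\]
Its upper breaks are $b,b,1$.  In Proposition~\ref{recursion}
we have $z_2=T^{-1}$ and $c^{(2)}=(pg,\alpha^pg+D)$, where
\begin{align*}
g&=-\xi^pT^{-b'}+(\xi-1)T^{-b}+T^{-p},\\
D&=(\alpha\xi-\alpha^p(\xi-1))T^{-b}-\alpha^pT^{-p}.
\end{align*}
The remaining two steps produce the polynomial
$Y-A_1Y^p-A_2Y^{p^2}$ which vanishes at $g$ and $\alpha^pg+D$.
By Cramer's rule $v(A_1)=pb'+v(D)$ and $v(A_2)=(p^2-1)b'$.
Composing with $Y-T^{p-1}Y^p$ we get $v(a_2)=p-1$,
$v(a_1)=p^2b+v(D)$, and $v(a_0)=p^3b-b'$.  Therefore
$i_2=p^3-p^2$, $i_0=p^3b-b'$, and
\[
i_1=\begin{cases}
p^3b-b'&\text{if }\xi=\alpha^p/(\alpha^p-\alpha),\\
p^3b-pb&\text{otherwise.}
\end{cases}
\]
The exceptional value of $\xi$ arises from the term $pT^{-p}$
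of $c$, which is present only because $G$ has an element of
order $p^2$.

\end{document}
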